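# A short proof of Panchenko's invariance equations and free energy formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panchenko proved that, after a small perturbation, every limiting spin distribution of a diluted or Sherrington–Kirkpatrick model satisfies certain invariance equations, and that the free energy is the infimum of a one-site functional over their solutions. We prove both statements, for both classes of models and under the original hypotheses, by one argument with two lemmas. The invariance equations come from exchanging sites within a single finite system. All cavity estimates reduce to two pointwise inequalities between coupling strengths.

## 1. Known results and what is new

The theorem proved here consists of Theorems 1–4 of Panchenko [1]. The proof in [1] treats the two classes of models separately, in thirteen lemmas. Its central step shows that the Gibbs measures at sizes $N$ and $N+n$ have the same subsequential limits [1, Lemmas 3 and 10]. In each model, a cavity decomposition is made for that step, again for the lower bound, and again for the invariance equations.

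The most recent treatment I know of, [2], extends the diluted cavity equations and the lower bound to countably many clause types, together with the Ghirlanda–Guerra identities. It follows the same route, through a comparison of sizes and an auxiliary bulk Gibbs measure. Coja-Oghlan and Perkins [3] adapted the formula to regular factor graphs. Auffinger and Jagannath [4] obtained the cavity equations for generic Gaussian models from the uniqueness of their limiting overlap law. The Mézard–Parisi formula [5, 6] is a different and much deeper description of the diluted free energy, and its proof in [5] takes the cavity equations as an input.

The present proof is simpler in four ways.

1. **Gibbs measures at different sizes are never compared.** Self-consistency follows from a permutation of sites. This also gives a total variation rate on all $N$ spins, and the invariance equations no longer need the hypothesis $c_{N+1}-c_N\to0$.
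2. **There is no bulk Gibbs measure.** Both terms of the functional are evaluated at the actual Gibbs measure, and their difference telescopes.
3. **The two models are treated together.** The inequalities (8) and (9) replace all the cavity decompositions.
4. **No concentration inequality, truncation, polynomial approximation or superadditivity is used.** Existence of the limiting free energy is part of the conclusion.

Several ideas are borrowed. The perturbation, the Poisson shift (10) and the telescoping in Step 3 are from [1]. Panchenko remarks in [5, §3.3] that the perturbation can be understood as a Poisson number of extra sites; (7) is an exact form of this. The variational scheme is due to Aizenman, Sims and Starr [7]; see [8] for diluted models. Lemma 1(b), which we reprove, is the interpolation bound of Guerra [9], Franz and Leone [10], and Panchenko and Talagrand [11]. We phrase it through concavity, as Salez does in [12]. Starr and Vermesi [13] treated Gaussian and Poisson couplings together through infinite divisibility.

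## 2. The theorem

Gibbs measures are proportional to $e^{H}$. We write $\operatorname{Av}$ for a uniform average over spins and $\pi(\lambda)$ for a Poisson variable of mean $\lambda$. Newly introduced random objects are independent unless stated otherwise. We omit the constant $\log 2$ from both the free energy and the functional of [1].

### Models

**(D) Diluted models.** Fix an even $p\ge2$ and $\alpha>0$. Let $\theta$ be a random function on $\{\pm1\}^p$ with
$$e^{\theta(s_1,\dots,s_p)}=a\bigl(1+bf_1(s_1)\cdots f_p(s_p)\bigr).$$
Here the $f_j$ are independent copies of a random function $f$, the variable $b$ is independent of them, and
$$\mathbb E(-b)^k\ge0\ \ (k\ge1),\qquad |bf_1\cdots f_p|<1,\qquad \mathbb E|\log a|+\mathbb E\|\theta\|_\infty<\infty .$$
The Hamiltonian $H_N$ on $\{\pm1\}^N$ is a sum of $\pi(\alpha N)$ copies of $\theta$, each evaluated at $p$ independent uniform sites.

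The factor $a$ affects no Gibbs measure and adds $\alpha\mathbb E\log a$ to both sides of the free energy formula. We therefore take $a=1$. The law of $\theta$ is then symmetric in its arguments.

**(SK) Gaussian models.** Here $H_N$ is centered Gaussian with covariance $N\sum_p\beta_p^2(s\cdot s'/N)^p$. The sum is over $p=1$ and even $p$, and $\sum_p2^p\beta_p^2<\infty$.

Put $\gamma_p=\alpha$ for the single arity $p$ in (D), and $\gamma_p=\beta_p^2$ in (SK). In both cases set
$$\xi(x)=\sum_p\gamma_px^p,\qquad \eta(x)=x\xi'(x)-\xi(x),\qquad F_N=\frac1N\mathbb E\log\operatorname{Av}e^{H_N}.$$

### States

A *finite state* is a random probability measure $\rho_M$ on $\{\pm1\}^M$ whose law is invariant under permutations of the sites. The bracket $\langle\cdot\rangle$ averages over independent replicas $s^1,s^2,\dots$ drawn from $\rho_M$. Their overlaps are $R_{ll'}=s^l\cdot s^{l'}/M$.

An *infinite state* is the law $\mu$ of a $\pm1$-valued array
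$$s_i^l=\sigma(w,u_l,v_i,x_{il}),\tag{1}$$
where $\sigma$ is measurable and its arguments are independent and uniform on $[0,1]$. Now $\langle\cdot\rangle$, called $\mathbb E'$ in [1], integrates the variables that carry a replica index. We set $R_{ll'}=\mathbb E[s_1^ls_1^{l'}\mid w,u_l,u_{l'}]$, so that $R_{ll}=1$.

The *spin law* of a state is the law of $(s_i^l)$ under $\mathbb E\langle\cdot\rangle$. We write $\rho_M\to\mu$ if the spin laws converge in finite-dimensional distributions as $M\to\infty$.

The Aldous–Hoover theorem [14] says that an infinite array whose law is invariant under separate permutations of rows and columns has a representation (1). So every sequence of finite states with $M\to\infty$ has a convergent subsequence. Conversely, every infinite state is such a limit: let $\rho_M$ be the law of $(s_1,\dots,s_M)$ under $\langle\cdot\rangle$.

### Fields

Every state carries random fields $A(\varepsilon)$, $B$ and $Y$, where $\varepsilon=\pm1$. Subscripts on them denote independent copies.

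- **In (D),** $Y=\theta(s_{i_1},\dots,s_{i_p})$, and $B$ is a sum of $\pi((p-1)\alpha)$ copies of $Y$. The field $A(\varepsilon)$ is a sum of $\pi(p\alpha)$ copies of $\theta(\varepsilon,s_{i_2},\dots,s_{i_p})$. In a finite state the sites are independent and uniform. In an infinite state each argument is a new site, used nowhere else.

- **In (SK),** $A(\varepsilon)=\varepsilon g$ and $B=Y$. Given the replicas, the values $(g^l)$ and $(Y^l)$ are centered Gaussian with covariances $\xi'(R_{ll'})$ and $\eta(R_{ll'})$. In a finite state, $g$ and $Y$ are Gaussian processes on the cube. In an infinite state, each is a Gaussian process in $u$ plus an independent Gaussian term for each replica. That term restores the diagonal and is integrated by $\langle\cdot\rangle$; see [1, (1.35)–(1.38)].

Put $\bar A=\log\operatorname{Av}_\varepsilon e^{A(\varepsilon)}$, and define three functionals of a state:
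$$\mathcal A=\mathbb E\log\langle e^{\bar A}\rangle,\qquad \mathcal B=\mathbb E\log\langle e^{B}\rangle,\qquad \mathcal P=\mathcal A-\mathcal B .$$

For $n,r\ge0$, adjoin uniform spins $\varepsilon_1,\dots,\varepsilon_n$ to a state $\rho$ and reweight by $e^X$, where
$$X=\sum_{i\le n}A_i(\varepsilon_i)+\sum_{k\le r}Y_k .$$
Let $T_{n,r}\rho$ be the resulting spin law of $(\varepsilon_1,\dots,\varepsilon_n,s_{n+1},s_{n+2},\dots)$. Its moment indexed by finite sets of sites $C_1,\dots,C_q$ is
$$\mathbb E\prod_{l\le q}\frac{\langle U_l\rangle}{\langle W\rangle},\qquad W=\operatorname{Av}_\varepsilon e^X,\qquad U_l=\operatorname{Av}_\varepsilon\, e^X\!\!\prod_{i\in C_l,\,i\le n}\!\!\varepsilon_i\prod_{i\in C_l,\,i>n}\!\!s_i .\tag{2}$$

Let $\mathcal M_{\rm inv}$ be the set of infinite states with $T_{n,r}\mu=\mu$ for all $n,r$. By (2), these are exactly the invariance equations (1.22) and (1.41) of [1].

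### The perturbed model

Let $c_N\to\infty$, $c_N/N\to0$ and $c_{N+1}-c_N\to0$. Let $K=\pi(c_N)$. Let $K'=0$ in (D), and let $K'$ be another $\pi(c_N)$ in (SK). Let $G_N$ be the Gibbs measure of
$$H_N+\sum_{j\le K}\bar A_j+\sum_{j\le K'}B_j .\tag{3}$$
These are the perturbations (1.13) and (1.34) of [1]. Let $\mathcal M$ be the set of subsequential limits of $(G_N)$.

**Theorem** (Panchenko). *In both (D) and (SK), $\mathcal M\subseteq\mathcal M_{\rm inv}$ and*
$$\lim_{N\to\infty}F_N=\min_{\mu\in\mathcal M}\mathcal P(\mu)=\min_{\mu\in\mathcal M_{\rm inv}}\mathcal P(\mu).$$

Defining $F_N$ with (3) in place of $H_N$ changes it by $O(c_N/N)$, by Lemma 1(a) and (7) below. Implied constants may depend on the model and on the fixed integers $n,r,q$.

## 3. Two lemmas

Let $V$ be a finite set of sites. A *tuple* is an element $e\in V^p$, where $p=|e|$ is an arity of the model. A *weight* is a function $t\ge0$ on tuples with finite norm
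$$\|t\|=\sum_e\gamma_{|e|}|t_e| .$$
Let $H_t$ be a sum of independent terms, one for each tuple $e$:

- in (D), the sum of $\pi(\alpha t_e)$ copies of $\theta(s_{e_1},\dots,s_{e_p})$;
- in (SK), $s_e:=s_{e_1}\cdots s_{e_p}$ times a centered Gaussian of variance $\gamma_pt_e$.

Adding weights corresponds to adding independent Hamiltonians. Given a probability measure $\nu$ on $\{\pm1\}^V$, put
$$\Phi(t)=\mathbb E\log\int e^{H_t}\,d\nu ,$$
and let $\langle\cdot\rangle_t$ be the corresponding Gibbs average.

For disjoint $I,E\subseteq V$, let $[I]$ be the indicator of the tuples with all entries in $I$. Let $[I,E]$ be the indicator of those with exactly one entry in $E$ and the others in $I$. In a formula for a weight, $p$ denotes the length of the tuple.

If $|I|=M$, the objects of Section 2, built on the sites $I$, have the following weights:
$$H_M\leftrightarrow M^{1-p}[I],\qquad \sum_{i\in E}A_i(s_i)\leftrightarrow M^{1-p}[I,E],\qquad B\leftrightarrow(p-1)M^{-p}[I].\tag{4}$$
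In (D), this follows from Poisson superposition and the symmetry of $\theta$, since $[I]$ has $M^p$ tuples and $[I,E]$ has $pM^{p-1}$ for each site of $E$. In (SK), compare covariances using $\sum_{e\in I^p}s_es'_e=(\sum_{i\in I}s_is_i')^p$.

**Lemma 1.** *The following hold for every $\nu$.*

*(a) If $h$ is a function of $q$ replicas with $|h|\le1$, then*
$$|\Phi(t)-\Phi(t')|=O(\|t-t'\|),\qquad |\mathbb E\langle h\rangle_t-\mathbb E\langle h\rangle_{t'}|\le2q\|t-t'\| .$$

*(b) If $I$ and $E$ are disjoint, with $|I|=M\ge1$ and $|E|=n\ge1$, then*
$$\Phi\bigl(n^{1-p}[E]+n(p-1)M^{-p}[I]\bigr)\le\Phi\bigl(M^{1-p}[I,E]\bigr).$$

*Proof.* Let $\varphi(H)$ be either $\log\int e^Hd\nu$ or the Gibbs average of $h$. Along the segment $t(z)=t+z(t'-t)$,
$$\frac{d}{dz}\mathbb E\varphi(H_{t(z)})=\sum_e\gamma_{|e|}(t'_e-t_e)\,\mathbb E\,\mathcal L_e\varphi(H_{t(z)}),\tag{5}$$
where
$$\mathcal L_e\varphi(H)=\begin{cases}\mathbb E_\theta\,\varphi\bigl(H+\theta(s_{e_1},\dots,s_{e_p})\bigr)-\varphi(H)&\text{in (D)},\\[2pt] \tfrac12\,\partial_y^2\,\varphi(H+ys_e)\big|_{y=0}&\text{in (SK)}.\end{cases}$$
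In (D), this is the identity $\frac d{d\lambda}\mathbb E\psi(\pi(\lambda))=\mathbb E[\psi(\pi(\lambda)+1)-\psi(\pi(\lambda))]$. In (SK), it is Gaussian integration by parts for the finite vector $H_t$, whose covariance $\sum_e\gamma_{|e|}t_es_es'_e$ converges absolutely and is linear in $t$.

(a) For the logarithm, write $\ell_e=\mathcal L_e\varphi$. It equals $\mathbb E_\theta\log\langle e^{\theta(s_{e_1},\dots,s_{e_p})}\rangle$ in (D) and $\frac12(1-\langle s_e\rangle^2)$ in (SK). So $|\ell_e|$ is at most $\mathbb E\|\theta\|_\infty$ or $\frac12$, respectively.

For the Gibbs average, $|\mathcal L_e\varphi|\le2$ in (D). In (SK), with $S=\sum_{l\le q}s_e^l$,
$$|\mathcal L_e\varphi|=\tfrac12\bigl|\bigl\langle(h-\langle h\rangle)(S-\langle S\rangle)^2\bigr\rangle\bigr|\le q .$$
Now integrate (5).

(b) For fixed $H$, consider the homogeneous polynomial $Q_p(x)=\sum_{e\in V^p}\ell_e\,x_{e_1}\cdots x_{e_p}$. We claim that it is concave on probability vectors $x$. In (SK), for such $x$,
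$$Q_p(x)=\frac12-\frac12\Bigl\langle\Bigl(\sum_ix_is_i^1s_i^2\Bigr)^p\Bigr\rangle .$$
In (D), expanding the logarithm and using the independence of $b,f_1,\dots,f_p$ gives
$$Q_p(x)=-\lim_{\tau\uparrow1}\sum_{k\ge1}\frac{\tau^k\,\mathbb E(-b)^k}{k}\Bigl\langle\Bigl(\sum_ix_i\,\mathbb E_f\prod_{l\le k}f(s_i^l)\Bigr)^p\Bigr\rangle .$$
Here we replaced $b$ by $\tau b$ to make the series converge uniformly. The limit is justified by dominated convergence, since $|\log(1+\tau y)|\le|\log(1+y)|$. The moments exist because independence and $|bf_1\cdots f_p|<1$ force $b$ and $f$ to be bounded, unless $\theta=0$ almost surely. Both expressions are concave because $p$ is $1$ or even.

Concavity and Euler's identity $y\cdot\nabla Q_p(y)=pQ_p(y)$ give, for probability vectors $x$ and $y$,
$$Q_p(x)+(p-1)Q_p(y)-x\cdot\nabla Q_p(y)\le0 .\tag{6}$$
Take $x$ uniform on $E$ and $y$ uniform on $I$. Let $t'$ and $t$ be the weights on the left and right of (b). The left side of (6) is then $n^{-1}\sum_{e\in V^p}(t'_e-t_e)\ell_e$, so (5) is nonpositive. ∎

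**Lemma 2.** *If $\rho_M\to\mu$, then $\mathcal A(\rho_M)\to\mathcal A(\mu)$, $\mathcal B(\rho_M)\to\mathcal B(\mu)$ and $T_{n,r}\rho_M\to T_{n,r}\mu$.*

*Proof.* In (D), condition on the Poisson numbers and the copies of $\theta$ in the fields. Dominated convergence permits this: the ratios in (2) are bounded by $1$, and the logarithms by an integrable sum of norms $\|\theta\|_\infty$.

Now $e^{\bar A}$ and $e^B$ are special cases of $W$, so it suffices to treat $\mathbb E\log\langle W\rangle$ and (2). Note that $|U_l|\le W$. Also, $\mathbb E\langle W^2+W^{-2}\rangle$ is bounded uniformly over all states, because the fields are bounded in (D) and are Gaussian with fixed variances in (SK).

Fix $L$. We first show that the values of $(W,U_1,\dots,U_q)$ on $L$ replicas converge jointly in law.

- In (D), they are fixed functions of finitely many spins. With probability tending to one, the sampled sites are distinct and avoid the sets $C_l$. The claim follows from the symmetry of sites.
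- In (SK), for every state with at least $m$ sites, $R_{ll'}$ is within $m^{-1/2}$ in $L^2$ of $m^{-1}\sum_{i\le m}s_i^ls_i^{l'}$. This is the variance bound for sampling, without replacement in a finite state and independently in an infinite one. Hence spins and overlaps converge jointly. Given these, the fields are Gaussian, with covariances continuous in the overlaps.

Let $\hat W$ and $\hat U_l$ be the averages over the $L$ replicas. They are within $O(L^{-1/2})$ in $L^2$ of $\langle W\rangle$ and $\langle U_l\rangle$. By Jensen's inequality, $\hat W^{\pm1}$ and $\langle W\rangle^{\pm1}$ are bounded in $L^2$. Moreover,
$$|\log\hat W-\log\langle W\rangle|\le|\hat W-\langle W\rangle|\Bigl(\frac1{\hat W}+\frac1{\langle W\rangle}\Bigr),$$
$$\Bigl|\frac{\hat U_l}{\hat W}-\frac{\langle U_l\rangle}{\langle W\rangle}\Bigr|\le\frac{|\hat U_l-\langle U_l\rangle|+|\hat W-\langle W\rangle|}{\langle W\rangle}.$$
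By Cauchy–Schwarz, replacing brackets by replica averages changes $\mathbb E\log\langle W\rangle$ and (2) by $O(L^{-1/2})$, uniformly over finite and infinite states.

For fixed $L$, the variables $\log\hat W$ and $\prod_l(\hat U_l/\hat W)$ converge in law and are bounded in $L^2$. So their expectations converge. Let $M\to\infty$ and then $L\to\infty$. ∎

## 4. Proof of the theorem

Until Step 3, $\nu$ is uniform. Let $I=\{1,\dots,N\}$, and let $J$ be a set of $K$ further sites. For any finite set $S$ disjoint from $J$, define
$$t_N(S)=N^{1-p}\bigl([S]+[S,J]\bigr)+K'(p-1)N^{-p}[S].\tag{7}$$
By (4), averaging out the spins in $J$ turns $H_{t_N(I)}$ into (3). Thus $G_N$ is the marginal on $I$ of the Gibbs measure with weight $t_N(I)$.

The point of (7) is that the set $S$ and the scale $N$ can be changed separately. Enlarging $S$ produces the field $A$, and lowering $N$ produces the field $B$. Precisely, if $E$ is a set of $n$ new sites, then pointwise
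$$t_N(I\cup E)\ \ge\ t_N(I)+N^{1-p}[I,E],\tag{8}$$
$$t_{N-1}(I)\ \ge\ t_N(I)+(p-1)N^{-p}[I],\tag{9}$$
with the same $K$ and $K'$ on both sides. The first is immediate. The second follows from the convexity of $x\mapsto x^{1-p}$.

Because the weights are ordered, the norm of each difference is the difference of the norms. Counting tuples gives
$$\|t_N(S)\|=N\xi(x)+K\xi'(x)+K'\eta(x),\qquad x=|S|/N .$$
Since $\xi$ is smooth near $1$, the differences in (8) and (9) have norms equal, up to $O((K+K')/N)$, to
$$N\xi\bigl(1+\tfrac nN\bigr)-N\xi(1)-n\xi'(1)\quad\text{and}\quad (N-1)\xi\bigl(1+\tfrac1{N-1}\bigr)-(N-1)\xi(1)-\xi'(1).$$
Both are $O(1/N)$ by Taylor's theorem. Apply Lemma 1(a) given $K$ and $K'$, and average. We conclude that **in (8) and (9), either side may replace the other at cost $O(c_N/N)$, in both $\mathbb E\Phi$ and $\mathbb E\langle h\rangle$.**

### Step 1. Invariance

Since $\mathbb P(\pi(\lambda)+1=k)=\frac k\lambda\mathbb P(\pi(\lambda)=k)$, we have
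$$d_{\rm TV}\bigl(\pi(\lambda)+1,\pi(\lambda)\bigr)=\tfrac12\mathbb E|\pi(\lambda)/\lambda-1|\le\tfrac12\lambda^{-1/2}.\tag{10}$$

Fix $n,r,q$. The Hamiltonian (3) contains a Poisson number of copies of $Y$, of mean $\alpha N$ in (D) and $c_N$ in (SK). By (10), $T_{n,r}G_N$ is within $O(c_N^{-1/2})$ of $T_{n,0}G_N$ in total variation.

Consider the Gibbs measure whose weight is the right side of (8).

- Its marginal on $E\cup\{n+1,\dots,N\}$ has spin law $T_{n,0}G_N$, by (4).
- Its marginal on $I$ is $G_N$ with $K+n$ in place of $K$. By (10), its spin law is within $O(c_N^{-1/2})$ of that of $G_N$.

The left side of (8) is invariant under exchanging $E$ with $\{1,\dots,n\}$. So for that weight the two marginals have the same law. Therefore, on $q$ replicas of all $N$ spins,
$$d_{\rm TV}\bigl(T_{n,r}G_N,\ \text{spin law of }G_N\bigr)=O\bigl(c_N^{-1/2}+c_N/N\bigr).$$
If $G_N\to\mu$ along a subsequence, Lemma 2 gives $T_{n,r}\mu=\mu$. Hence $\mathcal M\subseteq\mathcal M_{\rm inv}$.

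### Step 2. Some $\mu^*\in\mathcal M$ has $\mathcal P(\mu^*)\le\liminf F_N$

Put $\Psi_N=\mathbb E\Phi\bigl(t_N(\{1,\dots,N+1\})\bigr)$, with $K$ and $K'$ as in (3), and take $E=\{N+1\}$. By (4), (8) and (9),
$$\begin{aligned}\mathcal P(G_N)&=\mathbb E\Phi\bigl(t_N(I)+N^{1-p}[I,E]\bigr)-\mathbb E\Phi\bigl(t_N(I)+(p-1)N^{-p}[I]\bigr)\\ &=\Psi_N-\mathbb E\Phi\bigl(t_{N-1}(I)\bigr)+O(c_N/N).\end{aligned}$$
The middle term differs from $\Psi_{N-1}$ only in that its Poisson numbers have mean $c_N$ instead of $c_{N-1}$. Couple these numbers monotonically. By Lemma 1(a), the difference is $O(|c_N-c_{N-1}|)$. Thus
$$\mathcal P(G_N)=\Psi_N-\Psi_{N-1}+o(1).$$

Lemma 1(a) also gives $\Psi_N=NF_N+O(c_N)$, by comparison with the weight $N^{1-p}[I]$. Summing, we obtain
$$\frac1N\sum_{k\le N}\mathcal P(G_k)=F_N+o(1).$$
Hence $\liminf\mathcal P(G_N)\le\liminf F_N$. Choose a subsequence that attains the lower limit on the left and along which $G_N\to\mu^*$. By Lemma 2, $\mathcal P(\mu^*)\le\liminf F_N$.

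### Step 3. $F_n\le\mathcal P(\mu)$ for every $n\ge1$ and every $\mu\in\mathcal M_{\rm inv}$

Take finite states $\rho_M\to\mu$. Apply Lemma 1(b) conditionally on $\rho_M$, with $\nu$ the product of $\rho_M$ and the uniform measure on $\{\pm1\}^E$. After averaging, by (4), it reads
$$nF_n+\mathbb E\log\langle e^{B_1+\dots+B_n}\rangle\le\mathbb E\log\langle e^{\bar A_1+\dots+\bar A_n}\rangle,\tag{11}$$
where the brackets refer to $\rho_M$.

Let $\rho_M^j$ be the finite state obtained by reweighting $\rho_M$ by $e^{\bar A_1+\dots+\bar A_j}$. The right side of (11) telescopes to $\sum_{j=0}^{n-1}\mathcal A(\rho_M^j)$. On the sites beyond $j$, the spin law of $\rho_M^j$ agrees with $T_{j,0}\rho_M$, which tends to $T_{j,0}\mu=\mu$ by Lemma 2. By the symmetry of sites, $\rho_M^j\to\mu$. By Lemma 2 again, the right side of (11) tends to $n\mathcal A(\mu)$.

Likewise, reweighting $\rho_M$ by $e^{B_1+\dots+B_j}$ gives a finite state with spin law $T_{0,r}\rho_M$. Here $r=j$ in (SK), and in (D) we average over $r=\pi(j(p-1)\alpha)$. This state also tends to $\mu$, so the second term of (11) tends to $n\mathcal B(\mu)$. Hence $F_n\le\mathcal P(\mu)$.

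### Conclusion

Steps 2, 3 and 1, in that order, give
$$\mathcal P(\mu^*)\le\liminf F_N\le\limsup F_N\le\inf_{\mathcal M_{\rm inv}}\mathcal P\le\inf_{\mathcal M}\mathcal P\le\mathcal P(\mu^*).$$
So the limit exists, and both infima equal it and are attained at $\mu^*$. ∎

**Corollary** ([1, Theorem 5]). *In (SK), every $\mu\in\mathcal M_{\rm inv}$ is determined by the law of its overlap array.*

*Proof.* Given $C_1,\dots,C_q$, take $r=0$ and $n\ge\max\bigcup_lC_l$ in (2). Then $W$ and the $U_l$ are functions of the Gaussian fields alone. So the expectation of $\prod_l(\hat U_l/\hat W)$ depends only on the law of the overlaps. By the proof of Lemma 2, it tends as $L\to\infty$ to the corresponding moment of $T_{n,0}\mu=\mu$. ∎
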